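\documentclass[10pt]{amsart}
\usepackage{amssymb,a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\db}{\bar\partial}

\title[Interpolation on arbitrary divisors]{Interpolation by entire functions with growth conditions on arbitrary divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

Let $p\ge 0$ be a radial subharmonic function on $\C$ with $\ln(1+|z|^2)=O(p(z))$ and with the doubling property $p(2z)=O(p(z))$. Let $A_p(\C)$ be the algebra of entire functions bounded by $Ae^{Bp}$ for some $A,B>0$. Given a discrete set $V$ of points with multiplicities, the restriction map $\rho$ sends a function to the family of its jets on $V$. Which families $W$ belong to $\rho(A_p(\C))$?

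Berenstein and Taylor \cite{BT1} answered this question for zero varieties of functions of $A_p(\C)$. The most general explicit answer known to us is due to Ouna\"{\i}es. Write $N(r)$ for the integrated counting function of $V$, and $P_r$ for the Lagrange--Hermite polynomial of $W$ at the points of $V$ in the disc $|z|\le r$. Her result is stated with divided differences, and takes the following equivalent form (see Remark \ref{compare}).

\begin{theorem}[\cite{Ou}]\label{old}
Assume that $N(r)=O(p(r))$ as $r\to\infty$. Then $W\in\rho(A_p(\C))$ if and only if there are $A,B>0$ such that $|P_r(z)|\le Ae^{Bp(r)}$ whenever $|z|\le r$.
\end{theorem}

As shown in \cite{Ou}, the hypothesis means that $V$ is not a uniqueness set. In this paper we remove the hypothesis altogether, and we solve the problem for divisors in $\C^d$, for every $d$. For doubling weights, the main theorem reads as follows. The index $\zeta$ refers to the restriction of the problem to the complex line $\C\zeta$.

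\begin{theorem}\label{new}
Let $V$ be any effective divisor in $\C^d$, the origin being chosen outside $V$, and let $W$ be a holomorphic function on $V$. The following assertions are equivalent.
\begin{itemize}
\item[(i)] $W$ extends to a function of $A_p(\C^d)$.
\item[(ii)] On every complex line through $0$, $W$ extends to a function of $A_p(\C)$, with constants independent of the line.
\item[(iii)] There are $A,B>0$ such that, for $|\zeta|=1$ and $|t|\le r$,
\[
|P_{\zeta,r}(t)|\le Ae^{Bp(|t|)}+Ae^{Bp(r)-N_\zeta(r)+N_\zeta(|t|)}.
\]
\end{itemize}
\end{theorem}

The divisor may be singular, non-reduced and of arbitrarily fast growth. The theorem is proved for a wider class of algebras defined by dilation invariant radial growth conditions (Theorem \ref{main}). Non-radial weights are not considered. For a non-doubling $p$ we treat the growth $e^{Bp(Cz)}$ and not $e^{Bp(z)}$.

In one variable we also determine exactly the varieties for which the conclusion of Theorem \ref{old} is true (Theorem \ref{dich}). Besides those with $N=O(p)$, there is precisely one other class, made of uniformly dense varieties. For all the remaining ones that conclusion is false, so a stronger condition such as (iii) is needed.

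Let us mention other related work. Massaneda, Ortega-Cerd\`a and Ouna\"{\i}es \cite{MOO} describe the trace on finite unions of interpolating sequences, for general weights. Bonet and Fern\'andez \cite{BF} compare the ranges of $\rho$ for two weights. Ouerdiane and Ouna\"{\i}es \cite{OO} use divided differences on zero varieties, for growth governed by a Young function, to expand mean-periodic functions. In several variables, the closest results seem to be those of Berenstein and Taylor \cite{BT2}, which concern varieties defined by slowly decreasing functions of $A_p(\C^d)$ and already use interpolation along lines. In strictly convex and strictly pseudoconvex domains, Alexandre and Mazzilli \cite{AM1,AM2} obtain $L^q$ and $BMO$ extensions from singular hypersurfaces by means of divided differences and extensions along discs, under geometric assumptions at the boundary.

The proof rests on one construction. The polynomial $P_{\zeta,r}$ jumps, as a function of $\zeta$, when a point of $V$ crosses the circle $|t|=r$. We average it in $r$. The $\db$ of the average is controlled by the gradients of the ordered moduli of the points of $V\cap\C\zeta$, and these satisfy an $L^2$ estimate which does not depend on the growth of $V$ (Lemmas \ref{Gamma} and \ref{H}). When $N=O(p)$, we correct the average by H\"ormander's theorem with a singular weight. This scheme is taken from \cite{Ou} and goes back to \cite{Bo,BO}. Otherwise no such weight is available. We then show that, after a cut-off which removes the lines meeting $V$ too rarely, the averages become holomorphic in the limit.

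As for notation, $B_s$ is the ball of $\C^d$ with center $0$ and radius $s$, and integrals on $\C^d$ are taken with respect to Lebesgue measure. The letters $C$ and $C_s$ denote constants which may vary from line to line and may depend on the data; $C_s$ may also depend on $s$.

\section{Preliminaries and definitions}

\begin{definition}
A \emph{scale} is a set $\Q$ of continuous nondecreasing functions $q:[0,\infty)\to[0,\infty)$, convex with respect to $\ln r$, which contains $\ln(2+r)$ and is stable under sums and under the dilations $q(r)\mapsto q(cr)$, $c>0$. We denote by $A_\Q(\C^d)$ the algebra of entire functions such that $|f(z)|\le e^{q(|z|)}$ for some $q\in\Q$. The scale is \emph{countably generated} if it contains a sequence $(q_k)$ such that each $q\in\Q$ is majorized by some $q_k$.
\end{definition}

Each function $q(|z|)$ is plurisubharmonic, and each constant is majorized by an element of $\Q$.

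Examples.
\begin{itemize}
\item For a doubling weight $p$, the functions $q\le A+Bp$ form a countably generated scale, and $A_\Q=A_p$.
\item Without doubling, the functions $q(r)\le A+Bp(Cr)$ form a countably generated scale, which gives the functions of finite $p$-type.
\item The functions $q=o(r^\alpha)$, $\alpha>0$, give the functions of at most order $\alpha$ and minimal type.
\end{itemize}

Every effective divisor $V$ of $\C^d$ is the divisor of an entire function $g\not\equiv0$. Since $A_\Q(\C^d)$ is invariant under translations, we assume that $g(0)\ne0$, and we fix $\delta>0$ such that $g$ has no zero in $B_\delta$. By Cartan's theorem B, the space of holomorphic functions on $V$ is
\[
A(V)=\mathcal O(\C^d)/g\,\mathcal O(\C^d).
\]
For $d=1$ it is the space of all families of jets on $V$. We call $\rho$ the quotient map. Given $W\in A(V)$, we fix an entire function $F$, with no growth condition, such that $\rho(F)=W$.

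\begin{definition}
For $z\in\C^d$, let $a_1(z),a_2(z),\dots$ be the zeros of $t\mapsto g(tz)$, repeated according to multiplicity and arranged by nondecreasing modulus. Let $n_z(r)$ be the number of those with $|a_j(z)|\le r$, and set
\[
N_z(r)=\sum_j\ln^+\frac r{|a_j(z)|},\qquad N(r)=\max_{|\zeta|=1}N_\zeta(r).
\]
Let $T_{z,j}$ be the polynomial of degree $<j$ which interpolates $F_z(t)=F(tz)$ at $a_1(z),\dots,a_j(z)$, with multiplicities, and $T_{z,0}=0$. We put $P_{z,r}=T_{z,n_z(r)}$.
\end{definition}

The maximum is attained, by continuity of the zeros. The polynomial $P_{z,r}$ depends on $W$ and not on $F$. For $c\in\C\setminus\{0\}$ we have $|a_j(cz)|=|a_j(z)|/|c|$ and
\begin{equation}\label{hom}
P_{cz,r}(t)=P_{z,|c|r}(ct),\qquad N_{cz}(r)=N_z(|c|r).
\end{equation}
In particular $N_z(r)\le N(r|z|)$. When $d=1$ we take $z=1$ and omit this index.

The hypothesis of Theorem \ref{old} becomes
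\begin{equation}\label{sparse}
N\le q\quad\text{for some } q\in\Q.
\end{equation}
We denote by $\tilde A_\Q(V)$ the space of all $W\in A(V)$ such that, for some $q\in\Q$,
\begin{equation}\label{one}
|P_{z,r}(t)|\le e^{q(r|z|)}\qquad(z\in\C^d,\ |t|\le r).
\end{equation}
Our new condition is that, for some $q_0,q\in\Q$,
\begin{equation}\label{two}
|P_{z,r}(t)|\le e^{q_0(|tz|)}+e^{q(r|z|)-N_z(r)+N_z(|t|)}\qquad(z\in\C^d,\ |t|\le r).
\end{equation}
By \eqref{hom}, it is enough to require \eqref{one} or \eqref{two} for $|z|=1$. Clearly \eqref{two} implies \eqref{one} with a larger $q$.

\begin{remark}\label{compare}
Let $d=1$, and let $\phi_j$ be the divided difference of $W$ at $a_1,\dots,a_{j+1}$. The condition of \cite{Ou} amounts to $|\phi_j|R^j\le e^{q(R)}$ for all $R\ge|a_{j+1}|$. Using it with $R=4r$ in Newton's formula $P_r(t)=\sum_{j<n(r)}\phi_j\prod_{i\le j}(t-a_i)$, we get $|P_r(t)|\le2e^{q(4r)}$ for $|t|\le r$. Conversely, \eqref{one} and the formula
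\[
\phi_j=\frac1{2\pi i}\int_{|t|=2R}\frac{P_{2R}(t)\,dt}{(t-a_1)\cdots(t-a_{j+1})}
\]
give $|\phi_j|R^j\le2e^{q(2R)}$. So, for a doubling weight, $\tilde A_\Q(V)$ is the space $\tilde A_p(V)$ of \cite{Ou}.

These computations, and inequality \eqref{herm} below, remain valid if $0\in V$. By \eqref{herm}, $W\in\tilde A_\Q(V)$ if and only if, for some $q\in\Q$, $W$ can be interpolated on each disc $|t|\le r$ by a holomorphic function bounded by $e^{q(r)}$. This property is invariant under translations, so nothing is lost by assuming $0\notin V$.
\end{remark}

We can now state the results.

\begin{proposition}\label{propsparse}
Let $V$ be arbitrary and let $W$ satisfy \eqref{one}. Then $W=\rho(f)$ for an entire function $f$ such that
\[
\ln|f(z)|\le q(22|z|+22)+2N(9|z|+9)+(d+3)\ln(2+|z|)+C.
\]
\end{proposition}

\begin{proposition}\label{propdense}
Assume that \eqref{sparse} fails and let $W$ satisfy \eqref{two}. Then $W=\rho(f)$ for an entire function $f$ such that $|f(z)|\le e^{q_0(|z|)}$.
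\end{proposition}

\begin{theorem}\label{main}
Let $\Q$ be a scale, $V$ an effective divisor in $\C^d$ with $0\notin V$, and $W\in A(V)$. The following assertions are equivalent.
\begin{itemize}
\item[(i)] $W\in\rho(A_\Q(\C^d))$.
\item[(ii)] There is $q_0\in\Q$ such that, for every unit vector $\zeta$, some entire function $f_\zeta$ on $\C$ with $|f_\zeta(t)|\le e^{q_0(|t|)}$ interpolates $F_\zeta$ at all the $a_j(\zeta)$, with multiplicities.
\item[(iii)] $W$ satisfies \eqref{two} for some $q_0,q\in\Q$.
\end{itemize}
If \eqref{sparse} holds, they are also equivalent to $W\in\tilde A_\Q(V)$. If \eqref{sparse} fails, there is no loss in passing from (ii) to (i): the extension satisfies $|f(z)|\le e^{q_0(|z|)}$ with the same $q_0$.
\end{theorem}

This contains Theorems \ref{old} and \ref{new}. The next result gives the exact range of validity of the simpler condition \eqref{one} in one variable.

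\begin{theorem}\label{dich}
Let $d=1$ and let $\Q$ be countably generated. Then $\rho(A_\Q(\C))=\tilde A_\Q(V)$ if and only if $V$ satisfies either \eqref{sparse} or
\begin{equation}\label{dense}
\forall q\in\Q\quad\exists q^*\in\Q:\qquad N(r)-N(s)\ge q(r)-q^*(s)\quad\text{for } 0\le s\le r.
\end{equation}
\end{theorem}

Examples. Consider the functions of exponential type, $p(z)=|z|$.
\begin{itemize}
\item Let $V\subset\C$ consist of the points $r_k=2^{3^k}$ with multiplicities $r_k^2$. Then $N(er_k)\ge r_k^2$ and $N(r_{k+1})\le2r_k^2\ln r_{k+1}=o(r_{k+1})$. Both \eqref{sparse} and \eqref{dense} fail, so $\rho(A_p(\C))\ne\tilde A_p(V)$.
\item Let $V\subset\C^2$ be the union of the lines $z_1=\sqrt k$, $k\ge1$, and let $W=z_2/z_1$ on $V$. Condition \eqref{dense} holds. For $|\zeta|=1$, we have $P_{\zeta,r}=\zeta_2/\zeta_1$ if $r|\zeta_1|\ge1$, and $P_{\zeta,r}=0$ otherwise. Thus $|P_{\zeta,r}|\le r$, and on each line through $0$ a constant interpolates $W$. But if $f$ were an extension of exponential type, Jensen's formula in $z_1$ would give $z_1f-z_2\equiv0$, which is impossible. So the uniformity in (ii) cannot be dropped, and Theorem \ref{dich} does not hold as stated for $d=2$.
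\end{itemize}

\section{Proof of the main results}

We will use H\"ormander's theorem \cite[Theorem 4.4.2]{Ho}: if $\varphi$ is plurisubharmonic on $\C^d$ and $\omega$ is a $\db$-closed $(0,1)$-form with $\int|\omega|^2e^{-\varphi}<\infty$, there is $v\in L^2_{\rm loc}$ such that $\db v=\omega$ and
\[
\int|v|^2e^{-\varphi}(1+|z|^2)^{-2}\le\int|\omega|^2e^{-\varphi}.
\]
We also recall three standard facts.

(A) A continuous subharmonic function $u\ge0$ belongs to $W^{1,2}_{\rm loc}$, and
\begin{equation}\label{cacc}
2\int\chi|\nabla u|^2\le\int u^2\Delta\chi
\end{equation}
for every test function $\chi\ge0$. This follows by regularization from $\Delta u^2\ge2|\nabla u|^2$.

(B) A proper analytic subset $Z$ is removable for plurisubharmonic functions which are locally bounded above, and for holomorphic functions in $L^2_{\rm loc}$. Moreover, let $H$ be locally bounded, and locally Lipschitz outside $Z$. If its pointwise $\db H$ is locally integrable across $Z$, then it is also its $\db$ in the sense of distributions. Indeed, $Z$ has zero $(2d-1)$-dimensional measure, so on a compact set there are cut-off functions which vanish near $Z$, tend to $1$ boundedly almost everywhere, and whose gradients tend to $0$ in $L^1$.

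(C) Given $z_0\in\C^d$, there are arbitrarily large $R$ such that $g(tz_0)\ne0$ for $|t|=R$. For $z$ in a small ball $\Omega$ around $z_0$ and $|t|\le R$, we then have
\begin{equation}\label{weier}
g(tz)=\gamma(z,t)\prod_{j=1}^\nu(t-a_j(z)),
\end{equation}
where $\nu=n_z(R)$ is constant, $|\gamma|$ is bounded above and away from zero, and the product has holomorphic coefficients. The unordered roots depend continuously on $z$. Outside a proper analytic subset $Z\subset\Omega$, they are locally given by holomorphic functions $\alpha_1,\dots,\alpha_\nu$, not necessarily distinct.

\medskip
For $|t|\le r$ we set
\[
\beta_{z,r}(t)=\prod_{|a_j(z)|\le r}\frac{|t-a_j(z)|}{2r}.
\]
Since $|t-a|\le2\max(|t|,|a|)$, we have
\begin{equation}\label{beta}
\beta_{z,r}(t)\le e^{N_z(|t|)-N_z(r)}\le1.
\end{equation}

\begin{lemma}\label{Hermite}
Let $|t|\le r$ and $n_z(r)\le j\le n_z(3r)$. If $h$ is holomorphic near the disc $|\tau|\le11r$ and interpolates $F_z$ at $a_1(z),\dots,a_j(z)$, then
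\begin{equation}\label{herm}
|h(t)-T_{z,j}(t)|\le2^{1-j}\beta_{z,r}(t)\max_{|\tau|\le11r}|h(\tau)|.
\end{equation}
\end{lemma}

\begin{proof}
Hermite's formula gives
\[
h(t)-T_{z,j}(t)=\frac1{2\pi i}\int_{|\tau|=11r}\ \prod_{l=1}^j\frac{t-a_l}{\tau-a_l}\ \frac{h(\tau)}{\tau-t}\,d\tau.
\]
Here $|\tau-t|\ge10r$ and $|\tau-a_l|\ge8r$. The $l$-th factor is at most $\frac12\cdot|t-a_l|/(2r)$ in modulus if $|a_l|\le r$, and at most $\frac12$ if $r<|a_l|\le3r$.
\end{proof}

The next lemma controls the motion of the zeros with the line. Put $\ell_j(z)=\ln^+(1/|a_j(z)|)$, with $\ell_j(z)=0$ if there are fewer than $j$ zeros, and
\[
u_j=\ell_1+\dots+\ell_j.
\]

\begin{lemma}\label{Gamma}
The functions $u_j$ are continuous and plurisubharmonic on $\C^d$, and $\ell_j\in W^{1,2}_{\rm loc}$. The function $\Gamma=\sum_{j\ge1}2^{-j}|\nabla\ell_j|$ satisfies
\[
\int_{B_s}\Gamma(cz)^2\le Cs^{2d}\qquad\text{for all } s,c>0,
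\]
where $C$ depends only on $d$ and $\delta$.
\end{lemma}

\begin{proof}
Use (C) with $R>1$. In $\Omega$, $u_j$ is the maximum of the sums $-\sum_{i\in S}\ln|a_i|$ over all $S\subset\{1,\dots,\nu\}$ with at most $j$ elements, the empty set included. So $u_j$ is continuous. Outside $Z$ it is locally a maximum of finitely many pluriharmonic functions, and by (B) it is plurisubharmonic.

Since $|a_i(z)|\ge\delta/|z|$, we have $0\le u_j(z)\le j|z|/\delta$. Apply \eqref{cacc} with $\chi(z/s)$, where $\chi\ge0$ is a fixed test function equal to $1$ on $B_1$. This gives $\|\nabla u_j\|_{L^2(B_s)}\le Cjs^d$. As $\ell_j=u_j-u_{j-1}$, summation yields $\|\Gamma\|_{L^2(B_s)}\le Cs^d$. A change of variables gives the same bound for $\Gamma(c\,\cdot)$.
\end{proof}

Our approximate extensions are the averages
\[
H_r(z)=\int_0^1P_{z,re^y}(1)\,dy,\qquad r\ge1.
\]

\begin{lemma}\label{H}
Assume \eqref{one}. Then $|H_r(z)|\le e^{q(3r|z|)}$, the distribution $\db H_r$ belongs to $L^2_{\rm loc}$, and almost everywhere
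\begin{equation}\label{dbarH}
|\db H_r(z)|\le17\,r\,\Gamma(erz)\,\beta_{z,r}(1)\,e^{q(11r|z|)}.
\end{equation}
\end{lemma}

\begin{proof}
The first bound is immediate. Use (C) with $R>11r$, and work in a ball $\Omega'\subset\Omega\setminus Z$ where the roots are holomorphic functions $\alpha_i$. They do not vanish, so $x_i=\ln(|\alpha_i|/r)$ is pluriharmonic. For $S\subset\{1,\dots,\nu\}$, let $T_S(z)$ be the value at $t=1$ of the interpolation polynomial of $F_z$ at the points $\alpha_i(z)$, $i\in S$. By Hermite's formula, $T_S$ is holomorphic in $\Omega'$. We have $H_r=\sum_S\pi_ST_S$, where
\[
\pi_S=\Bigl(\min\bigl(1,\min_{i\notin S}x_i\bigr)-\max\bigl(0,\max_{i\in S}x_i\bigr)\Bigr)^+
\]
is the measure of the set of $y\in[0,1]$ for which $\{i:x_i\le y\}=S$. Hence $H_r$ is locally Lipschitz in $\Omega\setminus Z$.

Each difference $x_i-x_l$ vanishes either identically or on a closed null subset of $\Omega'$. So, near almost every point, the order of the $|\alpha_i|$ is constant and we may take the $a_j(z)$ themselves to be holomorphic. There,
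\[
H_r(z)=\sum_{j=1}^\nu y_j(z)\bigl(T_{z,j}(1)-T_{z,j-1}(1)\bigr),\qquad y_j(z)=\min\bigl(1,\ell_j(erz)\bigr),
\]
because $y_j(z)$ is the measure of $\{y\in[0,1]:|a_j(z)|\le re^y\}$. The functions $T_{z,j}(1)$ are holomorphic in $z$, and therefore
\[
\db H_r=\sum_{j=1}^\nu\bigl(T_{z,j}(1)-T_{z,j-1}(1)\bigr)\,\db y_j.
\]
Almost everywhere we have $|\db y_j(z)|\le er|\nabla\ell_j|(erz)$, and $\db y_j(z)=0$ unless $0<y_j(z)<1$. In this last case $r<|a_j(z)|<er$, so that $n_z(r)\le j-1<j\le n_z(3r)$. Apply Lemma \ref{Hermite} to the indices $j-1$ and $j$, with $h=P_{z,11r}$. By \eqref{one},
\[
|T_{z,j}(1)-T_{z,j-1}(1)|\le6\cdot2^{-j}\beta_{z,r}(1)e^{q(11r|z|)}.
\]
Since $6e<17$, this proves \eqref{dbarH} for the pointwise derivative. The right side of \eqref{dbarH} is in $L^2_{\rm loc}(\C^d)$ by Lemma \ref{Gamma}, and (B) completes the proof.
\end{proof}

We also need a weight which is singular on $V$. As in \cite{Ou}, it is a truncated potential corrected by a radial term. Here the correction is made for each zero separately, which lets the construction work in every dimension.

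\begin{lemma}\label{U}
There is a plurisubharmonic function $U$ on $\C^d$ such that
\begin{itemize}
\item[(i)] $\beta_{z,2}(1)\le e^{U(z)}$,
\item[(ii)] $U(z)\le2N(9|z|)$,
\item[(iii)] $e^{U}\le C_s|g|$ on $B_s$, for every $s>0$.
\end{itemize}
\end{lemma}

\begin{proof}
Define, for $b\in\C$,
\[
K(b)=\begin{cases}\ln^+|8b(1-b)|&\text{if }|b|<1/2,\\ \ln|8b(1-b)|&\text{if }|b|\ge1/2.\end{cases}
\]
On the circle $|b|=1/2$ we have $|8b(1-b)|\ge2$. The two formulas thus agree near this circle, so $K$ is subharmonic and $e^K$ is continuous. Moreover $K(b)=0$ for $|b|\le1/9$, and $|8b(1-b)|\le80|b|^2$ for $|b|\ge1/9$. Hence $K(b)\le2\ln^+(9|b|)$. Set
\[
U(z)=\sum_jK\bigl(1/a_j(z)\bigr).
\]
Then $U(z)\le2N_z(9)$, which gives (ii). Use (C) with $R>9$. In $\Omega$ only the first $\nu$ terms occur, $e^U$ is continuous, and outside $Z$ we have locally $U=\sum K(1/\alpha_i)$. By (B), $U$ is plurisubharmonic. Finally,
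\[
e^{K(1/a)}=\frac{8|1-a|}{|a|^2}\quad\text{if }|a|\le2,\qquad1\le e^{K(1/a)}\le6\le6|1-a|\quad\text{if }|a|>2.
\]
This gives (i). Together with $|a_j(z)|\ge\delta/|z|$ and \eqref{weier} at $t=1$, it also gives $e^U\le C|g|$ in $\Omega$, and (iii) follows by compactness.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propsparse}]
Let $H=H_2$ and
\[
\varphi(z)=2U(z)+2q(22|z|)+(d+1)\ln(1+|z|^2).
\]
By Lemma \ref{H}, Lemma \ref{U}(i), and Lemma \ref{Gamma} applied on dyadic balls,
\[
\int|\db H|^2e^{-\varphi}\le C\int\frac{\Gamma(2ez)^2}{(1+|z|^2)^{d+1}}<\infty.
\]
H\"ormander's theorem gives $v$ with $\db v=\db H$ and $\int|v|^2e^{-\varphi}(1+|z|^2)^{-2}<\infty$. The function $H-v$ agrees almost everywhere with an entire function $f$.

Let us check that $\rho(f)=W$. Lemma \ref{Hermite}, with $r=2$ and $h=F_z$, gives
\[
|F(z)-P_{z,\sigma}(1)|\le2\beta_{z,2}(1)\max_{|\tau|\le22}|F(\tau z)|\qquad(2\le\sigma\le2e).
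\]
By Lemma \ref{U}(i) and (iii), $(H-F)/g$ is locally bounded. By (iii) again, $|v/g|\le C_s|v|e^{-U}$ on $B_s$, so $v/g\in L^2_{\rm loc}$. Thus $(f-F)/g$ is in $L^2_{\rm loc}$, and it is entire by (B).

It remains to estimate $f$. By Lemma \ref{U}(ii) and the bound on $H$,
\[
\int_{B_s}|f|^2\le C(1+s^2)^{d+3}e^{4N(9s)+2q(22s)}.
\]
We take $s=|z|+1$ and apply the mean value inequality on the unit ball centered at $z$.
\end{proof}

For $d=1$, Proposition \ref{propdense} follows from Montel's theorem, applied to $P_r$ along radii for which $N(r)-q(r)\to\infty$. For $d\ge2$ we have to prove that the limit depends holomorphically on the line, and to deal with the lines on which $N_\zeta(r)$ is small. That such lines are exceptional is a classical phenomenon (compare \cite{SW}); Step 1 below gives the form we need.

\begin{proof}[Proof of Proposition \ref{propdense}]
Enlarging $q$, we may assume that \eqref{one} holds as well as \eqref{two}.

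\emph{Step 1: the cut-off functions.} No element of $\Q$ majorizes $N$. So for each integer $k\ge1$ there is $\varrho_k>0$ such that
\begin{equation}\label{choice}
m_k:=N(\varrho_k)>q(e^{2k}\varrho_k)+\ln(2+e^k\varrho_k)+k.
\end{equation}
In particular $\varrho_k\to\infty$. Choose a unit vector $\zeta_k$ with $N_{\zeta_k}(\varrho_k)=m_k$, and put
\[
r_k=e^k\varrho_k,\qquad j=j_k=n_{\zeta_k}(\varrho_k)\ge1,\qquad\kappa_k(z)=\frac{\bigl(u_j(r_kz)-m_k\bigr)^+}{jk}.
\]
The function $\kappa_k$ is continuous and plurisubharmonic. For $|z|\le\varrho_k$ we have $u_j(z)\le N_z(1)\le m_k$. For $c\ge1$ and any $z$ we have $u_j(cz)\le u_j(z)+j\ln c$. Hence $u_j(z)\le m_k+j\ln^+(|z|/\varrho_k)$ on $\C^d$. On the other hand, $u_j(r_k\zeta_k)=m_k+jk$. Therefore
\[
0\le\kappa_k(z)\le1+\frac{\ln^+|z|}k,\qquad\kappa_k(\zeta_k)=1.
\]
The ball with center $\zeta_k$ and radius $s+1$ contains $B_s$. On this ball, $\kappa_k$ is at most $1+\ln(s+2)/k$ and has mean value at least $1$. It follows that $\kappa_k\to1$ in $L^1_{\rm loc}$ and, by boundedness, that $\kappa_k^2\to1$ in $L^1_{\rm loc}$. Now \eqref{cacc} gives
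\[
2\int\chi|\nabla\kappa_k|^2\le\int\kappa_k^2\,\Delta\chi\longrightarrow\int\Delta\chi=0.
\]
We have proved that
\begin{equation}\label{kappa}
\kappa_k\to1\quad\text{and}\quad\nabla\kappa_k\to0\qquad\text{in }L^2_{\rm loc}(\C^d).
\end{equation}

\emph{Step 2: estimates where $\kappa_k>0$.} Fix $s\ge1$, and let $k$ be so large that $e^k\ge11s$ and $r_k\ge22$. The constants below do not depend on $k$. Let $z\in B_s$ with $\kappa_k(z)>0$. Then $N_z(r_k)\ge u_j(r_kz)>m_k$, and \eqref{choice} gives
\begin{equation}\label{gain}
r_k\,e^{q(11r_ks)-N_z(r_k)}\le e^{-k}.
\end{equation}
For $r_k\le\sigma\le er_k$ and $|t|\le22$, we deduce from \eqref{two} that
\begin{equation}\label{Pbound}
|P_{z,\sigma}(t)|\le e^{q_0(|tz|)}+e^{N(22s)-k}.
\end{equation}
Apply Lemma \ref{Hermite} with $r=2$ and the index $n_z(2)$, first to $h=P_{z,\sigma}$ and then to $h=F_z$. By \eqref{Pbound} and Lemma \ref{U}(i), (iii),
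\[
|P_{z,\sigma}(1)-F(z)|\le C_s\beta_{z,2}(1)\le C_s|g(z)|.
\]
Averaging in $\sigma$, we obtain on $B_s\cap\{\kappa_k>0\}$
\begin{equation}\label{Hbound}
|H_{r_k}(z)|\le e^{q_0(|z|)}+C_se^{-k},\qquad|H_{r_k}(z)-F(z)|\le C_s|g(z)|.
\end{equation}
Almost everywhere on the same set, \eqref{dbarH}, \eqref{beta} and \eqref{gain} give
\begin{equation}\label{small}
|\db H_{r_k}(z)|\le17\,e^{N(s)-k}\,\Gamma(er_kz).
\end{equation}

\emph{Step 3: passage to the limit.} Let $G_k=\kappa_kH_{r_k}$. Regularizing $\kappa_k$, we see that
\[
\db G_k=\kappa_k\,\db H_{r_k}+H_{r_k}\,\db\kappa_k.
\]
The first term tends to $0$ in $L^2(B_s)$ by \eqref{small} and Lemma \ref{Gamma}. So does the second, by \eqref{kappa} and \eqref{Hbound}, since $\nabla\kappa_k=0$ almost everywhere on $\{\kappa_k=0\}$. Moreover, on the whole of $B_s$ and for large $k$,
\[
|G_k(z)|\le\Bigl(1+\frac{\ln s}k\Bigr)\bigl(e^{q_0(|z|)}+C_se^{-k}\bigr),\qquad|G_k-\kappa_kF|\le C_s|g|.
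\]
A subsequence of $(G_k)$ converges weakly in every $L^2(B_s)$ to a function $f$. It satisfies $\db f=0$, so it is entire. The two bounds pass to the weak limit and give $|f(z)|\le e^{q_0(|z|)}$ and $|f-F|\le C_s|g|$ on $B_s$. Thus $(f-F)/g$ is entire, that is, $\rho(f)=W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i) implies (ii), by restriction to the lines.

(ii) implies (iii). Lemma \ref{Hermite} with $h=f_\zeta$, together with \eqref{beta}, gives for $|t|\le r$
\[
|P_{\zeta,r}(t)|\le e^{q_0(|t|)}+2e^{q_0(11r)-N_\zeta(r)+N_\zeta(|t|)}.
\]
This yields \eqref{two} with the same $q_0$ and with $q(r)=q_0(11r)+\ln(2+r)$.

(iii) implies (i). We know that (iii) implies $W\in\tilde A_\Q(V)$. If \eqref{sparse} holds, the bound of Proposition \ref{propsparse} is majorized by an element of $\Q$, so every $W\in\tilde A_\Q(V)$ satisfies (i). If \eqref{sparse} fails, Proposition \ref{propdense} gives (i) with the bound $e^{q_0}$.
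\end{proof}

In the last proof, the sufficiency of \eqref{dense} is a convergence argument for Newton series of a classical kind (compare \cite{IK}). The main point is that there is no third case.

\begin{proof}[Proof of Theorem \ref{dich}]
By Theorem \ref{main}, we always have $\rho(A_\Q(\C))\subset\tilde A_\Q(V)$, with equality under \eqref{sparse}.

\emph{Sufficiency of \eqref{dense}.} Let $W$ satisfy \eqref{one}, and let $q^*$ be given by \eqref{dense} for the function $q(11r)+\ln(2+r)$. By Lemma \ref{Hermite} and \eqref{beta}, for $|t|\le r$,
\[
|P_{11r}(t)-P_r(t)|\le2e^{q(11r)-N(r)+N(|t|)}\le\frac2{2+r}\,e^{q^*(|t|)}.
\]
So $P_{11^k}$ converges locally uniformly to an entire function $f$, and $\rho(f)=W$. Summing from the least $k\ge0$ such that $11^k\ge|t|$, we find $|f(t)|\le e^{q(1+11|t|)}+e^{q^*(|t|)}$. Hence $f\in A_\Q(\C)$.

\emph{Necessity.} Assume that $\rho(A_\Q(\C))=\tilde A_\Q(V)$ and that \eqref{sparse} fails. By Jensen's formula, $\rho$ is injective on $A_\Q(\C)$. Fix $q\in\Q$, and let $X$ be the Banach space of all $W\in A(V)$ such that
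\[
\|W\|=\sup_{r>0}\ e^{-q(r)}\max_{|t|\le r}|P_r(t)|<\infty.
\]
Convergence in $X$ implies convergence of each jet. Let $(q_k)$ generate $\Q$, and let $X_k$ be the set of $W\in X$ having an entire extension bounded by $e^{q_k(|t|)}$. These sets are convex and symmetric, they are closed by Montel's theorem, and they cover $X$. By Baire's theorem, one of them contains a ball centered at $0$. Using the injectivity of $\rho$, we obtain $q^*\in\Q$, $q^*\ge q$, such that for every polynomial $\Pi$,
\begin{equation}\label{baire}
\|\rho(\Pi)\|\le1\quad\Longrightarrow\quad|\Pi(t)|\le e^{q^*(|t|)}\ \text{ on }\C.
\end{equation}

We claim that
\begin{equation}\label{claim}
q(r)-N(2r)\le q^*(s)-N(s)\qquad(0\le s\le r).
\end{equation}
Let $R$ be a point where $q-N$ attains its maximum on $[s,r]$. If $R=s$, the claim is clear. Suppose $R>s$, and let $\nu$ be the number of indices $j$ with $|a_j|<R$. This number is the left derivative of $N$ at $R$ with respect to $\ln r$. By maximality, the corresponding derivative of $q$ is at least $\nu$. By convexity,
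\[
q(\sigma)\ge q(R)+\nu\ln(\sigma/R)\qquad(\sigma\ge R).
\]
Consider the polynomial
\[
\Pi(t)=e^{q(R)}\prod_{j=1}^\nu\frac{t-a_j}{2R}.
\]
For the data $\rho(\Pi)$, the polynomial $P_\sigma$ is $0$ if $n(\sigma)\le\nu$, and it is $\Pi$ otherwise. In the second case $\sigma\ge R$, and for $|t|\le\sigma$ we have $|\Pi(t)|\le e^{q(R)}(\sigma/R)^\nu\le e^{q(\sigma)}$. Hence $\|\rho(\Pi)\|\le1$. Taking the mean of $\ln|\Pi|$ over $|t|=s$ in \eqref{baire}, we get
\[
q(R)-\nu\ln2-N(R)+N(s)\le q^*(s).
\]
Since $q(r)-N(r)\le q(R)-N(R)$ and $\nu\ln2\le N(2r)-N(r)$, the claim follows.

Finally, apply \eqref{claim} to $q(2\,\cdot)$ in place of $q$. It gives $q^*\in\Q$, $q^*\ge q(2\,\cdot)$, such that $q(r)-N(r)\le q^*(s)-N(s)$ for $r\ge2s$. For $s\le r\le2s$ the same inequality follows from $q(r)\le q(2s)\le q^*(s)$ and $N(r)\ge N(s)$. This proves \eqref{dense}.
\end{proof}

\end{document}
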